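\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dHH}{\ddot{\mathcal H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\vth}{\vartheta}
\newcommand{\vph}{\varphi}
\newcommand{\RE}{R\!E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Nonsymmetric Whittaker functions: a short proof]
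{A short proof of the Cherednik--Orr theorem on
nonsymmetric difference Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherednik and Orr proved that the difference Dunkl operators of any
reduced root system have limits under the spinor Ruijsenaars--Etingof
procedure, and that the limit of the global spherical function
intertwines the resulting operators with the polynomial representation
of the nil-DAHA. We give a short proof. After a diagonal rescaling that
depends on a Weyl chamber, each Demazure--Lusztig factor of a Dunkl
operator has a limit by itself, and the rescalings cancel in the
product. This also yields a product formula for every Toda--Dunkl
operator.
\end{abstract}

\maketitle
{\small\centerline{{\bf MSC} (2020): 20C08, 33D52, 33D80}}
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

The subject of this paper is the main theorem of Cherednik and Orr
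\cite{CO} on nonsymmetric $q$-Whittaker functions. One moves the variable
$X$ to infinity in all Weyl chambers at once, at a rate governed by the
parameter $t\to0$ of the double affine Hecke algebra (DAHA). Functions
become {\em $W$-spinors}, which are vectors with one component for each
chamber. The difference Dunkl operators $Y_b$ become matrices $\ka(Y_b)$
of difference operators.

The theorem has three parts. Part (i) says that these matrices, and
those of the other generators of an integral form of the DAHA, have
limits with Laurent polynomial coefficients. The limits of the $\ka(Y_b)$
are the {\em Toda--Dunkl operators}. Part (ii) says that the limit $\Om$
of the global spherical function intertwines the limiting operators with
the polynomial representation at $t=0$. Part (iii) is a Shintani-type
formula for $\Om$. The symmetric theory is in \cite{C4}, and the case of
$A_1$ is in \cite{CM}.

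The difficulty lies in (i). The operator $Y_b$ is a product of
Demazure--Lusztig operators $T_i^{\pm1}$, and each of them diverges in the
limit.
\smallskip

{\bf The earlier proofs.}
We follow the numbering of the 2013 preprint of \cite{CO}, where the
theorem is Theorem 3.4. Two arguments for (i) are given there. The first
deduces it from the properties of $\Om$. It needs the Macdonald
polynomials at $t=\infty$, the image of the Fourier transform, and a
passage from the action on test spinors to the coefficients of the
operators, which is only outlined.

The second argument is direct and occupies Sections 1.3, 4 and 5. It
expands the products into exponentially many terms and bounds their
orders in $t$ by induction, using the inversion sequences of reflections.
Four classes of weights are treated separately.

The Toda--Dunkl operators later appeared in the $K$-theory of
semi-infinite flag manifolds \cite{Or}. Taking their existence from
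\cite{CO}, Kouno, Naito, Orr and Sagaki \cite{KNOS} computed them for
minuscule weights in types $ADE$ in terms of the quantum Bruhat graph.
The corresponding $K$-theoretic formula was extended in \cite{LNOS} to all
weights in the simply-laced types other than $E_8$.
\smallskip

{\bf The new proof.}
Suppose for the moment that there is one parameter $t$. For $v\in W$, let
$D_v$ multiply the $w$-component of a spinor by
$t^{(l(v^{-1}w)-l(w))/2}$. Let $\al_i'$ and $s_i'$ be the nonaffine parts
of the affine simple root $\al_i$ and its reflection. We show that
$$
D_{s_i'v}^{-1}\;\ka(T_i^{\ep})\;D_v,\qquad \ep=\sgn(v^{-1}\al_i'),
$$
has a limit at $t=0$. This matrix has two entries in each row, and we
simply write them down. The signs $\ep$ are those of the standard
factorization of $Y_b$. Therefore the $D_v$ cancel along the product, and
(i) follows. The argument is the same for all weights, all root systems
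and unequal parameters. It consists of Lemma \ref{LEN} and Sections
\ref{sec:key}--\ref{sec:other}, and it does not use Macdonald polynomials
or $\Om$.

Parts (ii) and (iii) then follow, as in \cite{CO}, by passing to the limit
in Cherednik's theorem on the global spherical function. We replace the
analysis at $t=\infty$ by the observation that a Gram matrix is
unitriangular modulo $q$. We also justify the interchange of limit and
summation. All quoted results concern generic $t$. Every statement about
the limit is proved here.
\smallskip

{\bf Sources of the ideas.}
The facts on lengths in Lemma \ref{LEN} are known, and we include their
short proofs. Its two identities express properties of Lusztig's generic
(semi-infinite) length \cite{Lu}. Its inequalities underlie the quantum
Bruhat graph of Brenti, Fomin and Postnikov \cite{BFP}, whose quantum
Bruhat operators also arise from a rescaling followed by a limit. Such
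inequalities were used to specialize alcove walk formulas in
\cite{Le,OS}, and one of them enters Lemma 5.3 of \cite{CO}. What appears
to be new is the family $\{D_v\}$, which makes it possible to take the
limit one factor at a time.

\section{\sc Double Hecke algebra}

Let $R\subset\R^n$ be an irreducible reduced root system with Weyl group
$W$, simple roots $\al_1,\dots,\al_n$ and highest short root $\vth$. We
normalize the form by $(\vth,\vth)=2$ and put $\nu_\al=(\al,\al)/2$,
$\al^\vee=\al/\nu_\al$. The sign of a root is denoted by $\sgn(\al)=\pm1$.

Fix a lattice $B$ between the root lattice $Q$ and the weight lattice $P$,
and let $Q_+=\sum_i\Z_{\ge0}\al_i$. For $b\in B$, let $b_+$ and $b_-$ be the
dominant and antidominant elements of $Wb$. Let $u_b$ be the shortest
element of $W$ with $u_b(b)=b_-$.

\subsection{\bf Affine Weyl group}
We consider functions of $X=q^x$, with monomials $X_b=q^{(b,x)}$ for
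$b\in B$. Put $(wF)(q^x)=F(q^{w^{-1}x})$ and $(\Ga_bF)(q^x)=F(q^{x+b})$. The
extended affine Weyl group $B\rtimes W$ acts on functions, with $b\in B$
acting as $\Ga_{-b}$.

The affine simple root is $\al_0=[-\vth,1]$. Set $\al_0'=-\vth$, $\de_0=1$,
and $\al_i'=\al_i$, $\de_i=0$ for $i>0$. Let $s_i'\in W$ be the reflection
in $\al_i'$. Then, for $0\le i\le n$,
\begin{equation}\label{gens}
X_{\al_i}=q^{\de_i}X_{\al_i'},\qquad
s_i=\Ga_{\de_i\al_i'}\,s_i',\qquad
\pi_r=\Ga_{-\om_r}u_r^{-1}.
\end{equation}
Here $\om_r$ runs over $\om_0=0$ and the minuscule fundamental weights in
$B$, and $u_r=u_{\om_r}$. The $\pi_r$ form the group $\Pi$ of elements of
length zero.

\subsection{\bf Two facts on lengths}
There is one parameter $t_\nu=q^{\nu k_\nu}$ for each value $\nu$ of
$\nu_\al$. We write $t_\al=t_{\nu_\al}$, $t_i=t_{\al_i'}$,
$q_\al=q^{\nu_\al}$ and $\rho_k=\frac12\sum_{\al>0}k_{\nu_\al}\al$. By $t=0$
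we mean that all $t_\nu^{1/2}$ vanish. For $b\in B$ and $u\in W$, let
$\la(u)=\{\al>0: u\al<0\}$ and
$$
t^{b}=q^{(\rho_k,b)}=\prod_{\al>0}t_\al^{(\al^\vee,b)/2},\qquad
\tau(u)=\prod_{\al\in\la(u)}t_\al^{1/2}=\tau(u^{-1}).
$$
Note that $t^{\al_i}=t_i$ for $i>0$. For Laurent monomials $m,m'$ in the
$t_\nu^{1/2}$, we write $m\mid m'$ if $m'/m$ has no negative exponents.

\begin{lemma}\label{LEN}
(a) Let $w\in W$, $0\le i\le n$ and $\be=w^{-1}\al_i'$. Then
$$
\frac{\tau(s_i'w)}{\tau(w)}=t_i^{\sgn(\be)/2}\,t^{-\de_i\be},\qquad\quad
\frac{\tau(u_rw)}{\tau(w)}=t^{w^{-1}\om_r}.
$$

(b) If $y\in W$, $\ga>0$ is a root and $y\ga>0$, then
$$
t_\ga^{1/2}\ \Big|\ \frac{\tau(ys_\ga)}{\tau(y)}\ \Big|\
t_\ga^{-1/2}\,t^{\ga}.
$$
In particular $t_\ga\mid t^\ga$, with equality exactly when $\ga$ is simple.
\end{lemma}

\begin{proof}
The monomial $\tau(uw)$ is the product of $t_\al^{1/2}$ over those $\al>0$
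for which $u\al$ and $w^{-1}\al$ have opposite signs. This gives the first
formula below, and the second is the definition of $t^b$ reindexed by $w$:
\begin{equation}\label{two}
\frac{\tau(uw)}{\tau(w)}=\prod_{\al\in\la(u)}t_\al^{\sgn(w^{-1}\al)/2},
\qquad
t^{w^{-1}b}=\prod_{\al>0}t_\al^{(\al^\vee,b)\sgn(w^{-1}\al)/2}.
\end{equation}

(a) For $i>0$, use $\la(s_i)=\{\al_i\}$. On positive roots,
$\al\mapsto(\al^\vee,\om_r)$ is the indicator function of $\la(u_r)$.
Similarly, $\al\mapsto(\al^\vee,\vth)$ is the indicator function of
$\la(s_\vth)$, except that its value at $\vth$ is $2$. Now compare the two
products in \eqref{two}.

(b) We have
$$
\frac{\tau(ys_\ga)}{\tau(y)}=\prod_{\al\in\la(s_\ga)}t_\al^{\sgn(y\al)/2},
\qquad
t^\ga=\prod_{\al\in\la(s_\ga)}t_\al^{(\al^\vee,\ga)/2}.
$$
The first formula is \eqref{two} with $u=s_\ga$ and $w=y^{-1}$. The second
holds because $s_\ga$ permutes the remaining positive roots and changes the
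sign of $(\al^\vee,\ga)$. Since $(\al^\vee,\ga)\ge1$ on $\la(s_\ga)$ and
$(\ga^\vee,\ga)=2$, we obtain the right-hand divisibility.

The set $\la(s_\ga)\setminus\{\ga\}$ splits into pairs $\{\al,-s_\ga\al\}$
of roots of equal length, whose sum is a positive multiple of $\ga$. As
$y\ga>0$, at least one root in each pair stays positive under $y$. This
gives the left-hand divisibility. Finally, the total degree of $t^\ga$ is
the height of $\ga$.
\end{proof}

\subsection{\bf The algebra and its integral form}
We refer to \cite{C3,M} for this subsection. Let $\Q_q=\Q(q^{1/2m})$, where
$m\ge1$ is minimal with $m(B,B)\subset\Z$. The DAHA $\HH$ is the algebra of
operators generated over $\Q_q(t_\nu^{1/2})$ by $\Pi$, the $X_b$ $(b\in B)$
and the Demazure--Lusztig operators $T_0,\dots,T_n$. These and their
inverses are given by
\begin{equation}\label{DL}
T_i^{\ep}=t_i^{-1/2}\Bigl(\frac{1-t_iX_{\al_i}}{1-X_{\al_i}}\,s_i
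+\ep\,\frac{t_i-1}{1-X_{\al_i}^{\ep}}\Bigr),\qquad \ep=\pm1.
\end{equation}

Given a reduced decomposition $\pi_rs_{i_l}\cdots s_{i_1}$, put
\begin{equation}\label{walk}
v_0=\id,\qquad v_p=s_{i_p}'v_{p-1},\qquad
\ep_p=\sgn(v_{p-1}^{-1}\al_{i_p}').
\end{equation}
If it represents $v\in W$, then $v_l=v$, all $\ep_p=1$, and
$T_v=T_{i_l}\cdots T_{i_1}$. If it represents $b\in B$, then $v_l=u_r$, and
the {\em difference Dunkl operator} is \cite[(3.2.10)]{M}
\begin{equation}\label{Y}
Y_b=\pi_r\,T_{i_l}^{\ep_l}\cdots T_{i_1}^{\ep_1}.
\end{equation}
In the latter case $\prod_pt_{i_p}^{1/2}=t^{b_+}$.

The {\em duality anti-involution} $\vph$ of $\HH$ fixes the scalars and
$T_1,\dots,T_n$, and exchanges $X_b$ with $Y_{-b}$. Since
$Y_\vth=T_0T_{s_\vth}$ and $Y_{\om_r}=\pi_rT_{u_r}$,
\begin{equation}\label{phi}
\vph(T_0^{-1})=X_\vth T_{s_\vth},\qquad
\vph(\pi_r^{-1})=X_{\om_r}T_{u_r^{-1}}.
\end{equation}

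Let $\dHH\subset\HH$ be the subring generated by the scalars that are
regular at $t=0$, the $X_b$, the group $\Pi$, and
$$
\ddot T_i=t_i^{1/2}T_i=t_i^{1/2}T_i^{-1}+t_i-1\qquad(0\le i\le n).
$$
It contains $\ddot Y_b=t^{b_+}Y_b$. By \eqref{DL}, every $H\in\dHH$ has a
value $\ov H$ at $t=0$. We write $\ov T_i$ and $\ov Y_b$ for the values of
$\ddot T_i$ and $\ddot Y_b$.

\section{\sc Polynomial representation}

\subsection{\bf Macdonald polynomials}
Write $\langle f\rangle$ for the constant term of $f$. Let $\star$ invert
$q$, the $t_\nu$ and all $X_b$. The product
$$
\mu=\prod_{\al>0}\prod_{j\ge0}
\frac{(1-X_\al q_\al^j)(1-X_\al^{-1}q_\al^{j+1})}
{(1-t_\al X_\al q_\al^j)(1-t_\al X_\al^{-1}q_\al^{j+1})}
$$
is a Laurent series with coefficients in $\Z[t_\nu][[q]]$. The series
$\mu_\circ=\mu/\langle\mu\rangle$ has coefficients in $\Q(q,t_\nu)$, and
$\mu_\circ^\star=\mu_\circ$.

Write $c\succ b$ if $c_--b_-\in Q_+\setminus\{0\}$, or if $c_-=b_-$ and
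$c-b\in Q_+\setminus\{0\}$. This implies $|c|\le|b|$. The {\em nonsymmetric
Macdonald polynomials} are defined over $\Q(q,t_\nu)$ by
\begin{equation}\label{E}
E_b=\sum_{c\succeq b}e_{bc}X_c,\qquad e_{bb}=1,\qquad
\langle E_bX_d^{-1}\mu_\circ\rangle=0\ \text{ for } d\succ b.
\end{equation}

We need three known formulas. Let $Z_b$ be the set of pairs $(\al,j)$ such
that $[-\al,\nu_\al j]$ is a positive affine root made negative by
$bu_b^{-1}$. All such pairs have $\al>0$ and $j\ge1$, and $|Z_b|=O(|b|)$.
Abbreviate $z=q_\al^j\,t^\al$. The norm and evaluation formulas
\cite{C1,C3} are
\begin{align}
h_b=\langle E_bE_b^\star\mu_\circ\rangle
&=\prod_{(\al,j)\in Z_b}\frac{(1-t_\al^{-1}z)(1-t_\al z)}{(1-z)^2},
\label{norm}\\
E_b(q^{-\rho_k})&=t^{b_-}\prod_{(\al,j)\in Z_b}\frac{1-t_\al z}{1-z}.
\label{eval}
\end{align}
The third is the Ram--Yip formula \cite{RY}; see \cite{OS} for the present
root data and unequal parameters. We use only its shape:
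\begin{equation}\label{RY}
E_b=\sum_{J\subset Z_b}m_J\,X_{c_J}\prod_{(\al,j)\in J}
\frac{(1-t_\al)\,z^{\eta}}{1-z}.
\end{equation}
Here $c_J\in B$, $m_J$ is a Laurent monomial in the $t_\nu^{1/2}$, and
$\eta=\eta(J,\al,j)\in\{0,1\}$. Applying $\star$, we see that $E_b^\star$ has
the same shape, with $1-\eta$ in place of $\eta$.

\subsection{\bf Behavior at $t=0$}
In all analytic statements, $q$ is a number with $0<|q|<1$ and a fixed
logarithm. Let $\Delta$ be the closed polydisc $|t_\nu^{1/2}|\le1$.

\begin{lemma}\label{REG}
The functions $e_{bc}$, $e_{bc}^\star$ and $h_b^{-1}$ are holomorphic on
$\Delta$. They are bounded there by $C^{|b|}$, with $C$ independent of $b$
and $c$. The values of $e_{bc}$ and $e_{bc}^\star$ at $t=0$ belong to
$\Z[q]$.
\end{lemma}

\begin{proof}
By \eqref{E} and its image under $\star$, the vectors $(e_{bc})_{c\succ b}$
and $(e_{bc}^\star)_{c\succ b}$ solve linear systems over $\Z[t_\nu][[q]]$.
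Their matrices are $(\langle X_{c-d}\,\mu\rangle)_{c,d\succ b}$ and its
transpose. Modulo $q$, the series $\mu$ is supported on $Q_+$ and has
constant term $1$. So these matrices are unitriangular modulo $q$, hence
invertible, and $e_{bc},e_{bc}^\star\in\Z[t_\nu][[q]]$. Together with
\eqref{RY}, this shows that each of them has the form
$f/\prod_{Z_b}(1-z)$ with $f\in\Z[q,t_\nu]$.

On $\Delta$ we have $|z|\le|q|$, and also $|t_\al^{-1}z|\le|q|$ because
$t_\al\mid t^\al$. This gives the holomorphy and, by \eqref{norm}, the bound
for $h_b^{-1}$. When all $|t_\nu|=1$, formula \eqref{RY} bounds $|e_{bc}|$
and $|e_{bc}^\star|$ by $\bigl(1+\frac2{1-|q|}\bigr)^{|Z_b|}$. The maximum
principle extends this bound to $\Delta$.
\end{proof}

Let $\ov E_b$ and $\ov h_b$ be the values of $E_b$ and $h_b$ at $t=0$. Let
$a_{b,w}\in\Z[q]$ be the value at $t=0$ of the coefficient of $X_{-w(b_-)}$
in $E_b^\star$.

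\section{\sc Nonsymmetric Whittaker function}

\subsection{\bf The spherical function}
The Gaussian $\Theta=\sum_{b\in B}q^{(b,b)/2}X_b$, denoted by
$\widetilde\ga^{\ominus}$ in \cite{CO}, is $W$-invariant and satisfies
\begin{equation}\label{theta}
\Ga_a\Theta=q^{-(a,a)/2}X_a^{-1}\Theta\qquad(a\in B).
\end{equation}
The definition of $\Om$ below presupposes $\Theta(1)\ne0$, which is
automatic for $0<q<1$. We introduce a second variable $\La=q^\la$ and write
$H^\la$ for the operator $H$ acting in $\La$.

\begin{theorem}[{Cherednik \cite[Theorem 5.4, Corollary 7.3]{C2}}]\label{SPH}
For $0<|t_\nu|<1$, put
$$
\Xi(X,\La)=\sum_{b\in B}q^{(b,b)/2}\,t^{-b_-}\,
\frac{E_b^\star(X)E_b(\La)}{h_b},\qquad
G=\frac{\Theta(q^{\rho_k})\,\Xi(X,\La)}{\Theta(X)\Theta(\La)}.
$$
Then $\vph(H)\,G=H^\la G$ for $H\in\HH$. For $c\in B$ and
$c_\sharp=c-u_c^{-1}\rho_k$,
\begin{equation}\label{shin}
G(q^{c_\sharp},\La)=\frac{E_c(\La)}{E_c(q^{-\rho_k})}
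\prod_{\al>0}\prod_{j\ge1}
\frac{1-q_\al^j\,t^\al}{1-q_\al^j\,t_\al^{-1}t^\al}.
\end{equation}
\end{theorem}

This is also the starting point of \cite{CO}, whose normalization we use.
In \cite{C2} the lattice is $P$. For general $B$, one writes the identities
in terms of $\Xi$ and keeps the monomials with weights in $B$.

\subsection{\bf The spinor limit}
A {\em spinor} is a vector $f=(f_w)_{w\in W}$ of functions of $X$. The
Ruijsenaars--Etingof procedure of \cite{CM,CO} sends a function $F$ to the
spinor
$$
\ka(F)_w(q^x)=q^{(\rho_k,x)}\,F(q^{w(x-\rho_k)}).
$$
On operators, $\ka$ is the algebra homomorphism with
$\ka(AF)=\ka(A)\ka(F)$. Explicitly, for $b\in B$ and $u\in W$,
\begin{equation}\label{kappa}
\begin{gathered}
(\ka(X_b)f)_w=t^{-w^{-1}b}X_{w^{-1}b}\,f_w,\qquad
(\ka(u)f)_w=f_{u^{-1}w},\\
(\ka(\Ga_b)f)_w=t^{-w^{-1}b}\,\Ga_{w^{-1}b}\,f_w.
\end{gathered}
\end{equation}
Let $\RE(A)$ be the coefficientwise limit of $\ka(A)$ as $t\to0$, when it
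exists; this is $\RE^\de(A)$ in \cite{CO}. The {\em nonsymmetric Whittaker
function} is the spinor
$$
\Om(X,\La)=\lim\ka(G)/\Theta(1),
$$
where $\ka$ acts in $X$, and all $k_\nu\to\infty$ subject to $\rho_k\in B$.

\begin{proposition}\label{OM}
This limit exists, locally uniformly away from the zeros of
$\Theta(X)\Theta(\La)$, and
\begin{equation}\label{om}
\Om_w(X,\La)=\frac1{\Theta(X)\Theta(\La)}\sum_{b\in B}
q^{(b,b)/2}\,\frac{\ov E_b(\La)}{\ov h_b}\,a_{b,w}\,X_{-b_-}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{theta} with $a=\pm\rho_k$, the function
$\Theta(X)\Theta(\La)\,\ka(G)_w/\Theta(1)$ equals
$$
\Xi(q^{w(x-\rho_k)},\La)=\sum_{b\in B}q^{(b,b)/2}\,\frac{E_b(\La)}{h_b}
\sum_{c\succeq b}e_{bc}^\star\;t^{\,w^{-1}c-b_-}\,X_{-w^{-1}c}.
$$
Here $w^{-1}c-b_-\in Q_+$. So the power of $t$ is bounded by $1$ on $\Delta$,
and it vanishes at $t=0$ unless $c=w(b_-)$. By Lemma \ref{REG}, for $X$ and
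$\La$ in a compact set, the term indexed by $b$ is bounded on $\Delta$ by
$|q|^{(b,b)/2}C_1^{|b|}$ for some constant $C_1$. Thus the series converges
uniformly, and we may set $t=0$ term by term.
\end{proof}

Note that the last series has this limit for arbitrary complex $t\to0$.

\subsection{\bf Main theorem}
Let $\mathcal O$ be the ring of fractions $f/g$ such that
$f,g\in\Q_q[t_\nu^{1/2}][X_b,\,b\in B]$ and $g=1$ at $t=0$. Call a
$W\times W$ matrix of difference operators {\em regular} if its entries are
finite sums $\sum f_b\Ga_b$ with $f_b\in\mathcal O$. The shifts $\Ga_b$
preserve $\mathcal O$. Hence regular matrices form a ring, and evaluation at
$t=0$ is a homomorphism on it.

\begin{theorem}[Cherednik--Orr]\label{MAIN}
(i) For every $H\in\dHH$, the matrix $\ka(\vph(H))$ is regular. Hence
$\RE(\vph(H))$ exists, has coefficients in $\Q_q[X_b,\,b\in B]$, and
preserves the spinors with components in this ring. In particular, this
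applies to
\begin{gather*}
\widehat Y_b=\RE(Y_b),\qquad \widehat X_b=\RE(t^{b_+}X_b),\\
\widehat T_i=\RE(\vph(\ddot T_i))\ \ (0\le i\le n),\qquad
\widehat\pi_r=\RE(\vph(\pi_r)).
\end{gather*}

(ii) One has $\RE(\vph(H))\,\Om=\ov H^{\la}\,\Om$ for every $H\in\dHH$ whose
scalars are defined at the given $q$ and $t=0$. In particular,
\begin{gather*}
\widehat T_i\,\Om=\ov T_i^{\la}\,\Om,\qquad
\widehat\pi_r\,\Om=\pi_r^\la\,\Om,\\
\widehat Y_b\,\Om=\La_b^{-1}\,\Om,\qquad
\widehat X_{-b}\,\Om=\ov Y_b^{\la}\,\Om.
\end{gather*}

(iii) Let $K=\prod_{i=1}^n\prod_{j\ge1}(1-q_{\al_i}^j)^{-1}$. For every
$c\in B$,
$$
\Theta(1)\,\Om_{u_c^{-1}}(q^{c_-},\La)=K\,\ov E_c(\La).
$$
Equivalently,
$$
\sum_{b\in B}q^{(b_--c_-,\,b_--c_-)/2}\,
\frac{\ov E_b(\La)}{\ov h_b}\,a_{b,u_c^{-1}}=K\,\Theta(\La)\,\ov E_c(\La).
$$
\end{theorem}

\begin{proof}
Part (i) is proved in the next section, using only Section 1 and
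\eqref{kappa}.

(ii) Theorem \ref{SPH} gives $\ka(\vph(H))\,\ka(G)=H^\la\ka(G)$. At a generic
point $(X,\La)$, each component of either side is a finite linear
combination of values of $\ka(G)$ at points independent of $t$. The values
converge by Proposition \ref{OM}. The coefficients converge by (i) on the
left and by \eqref{DL} on the right. This proves the claim. The four special
cases are $H=\ddot T_i,\ \pi_r,\ X_{-b},\ \ddot Y_b$.

(iii) Since $u_c^{-1}(c_--\rho_k)=c_\sharp$, we have
$$
\ka(G)_{u_c^{-1}}(q^{c_-},\La)=t^{c_-}\,G(q^{c_\sharp},\La).
$$
Apply \eqref{shin}. By \eqref{eval}, $t^{c_-}/E_c(q^{-\rho_k})\to1$. The
double product tends to $K$, because $t_\al^{-1}t^\al$ equals $1$ for simple
$\al$ and tends to $0$ otherwise. This is the first identity. To obtain the
second, substitute \eqref{om} and use
$\Theta(q^{c_-})=q^{-(c,c)/2}\Theta(1)$.
\end{proof}

\section{\sc Toda--Dunkl operators}

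\subsection{\bf One factor}\label{sec:key}
For $v\in W$, define a constant diagonal matrix $D_v$ by
$$
(D_vf)_w=\frac{\tau(v^{-1}w)}{\tau(w)}\,f_w.
$$
In particular, $D_{\id}=1$.

\begin{proposition}\label{KEY}
Let $v\in W$, $0\le i\le n$ and $\ep=\sgn(v^{-1}\al_i')$. Then the matrix
$$
M_i(v)=D_{s_i'v}^{-1}\;\ka(T_i^\ep)\;D_v
$$
is regular.
\end{proposition}

\begin{proof}
Fix a row $w$ and put
$$
\be=w^{-1}\al_i',\qquad \si=\sgn(\be),\qquad \ga=\si\be,\qquad y=v^{-1}w.
$$
Then $t_\ga=t_i$, $v^{-1}s_i'w=ys_\ga$ and $\sgn(y\ga)=\ep\si$. In this row,
$\ka$ replaces $X_{\al_i}$ by $\xi^{-\si}$, where
$$
\xi=q^{-\si\de_i}\,t^\ga X_\ga^{-1}.
$$
Since $t_i\mid t^\ga$, both $t_i^{-1}\xi$ and $(1-\xi)^{-1}$ belong to
$\mathcal O$. By \eqref{gens}, \eqref{DL} and \eqref{kappa}, the row has two
nonzero entries.

The entry in column $s_i'w$ is
\begin{equation}\label{off}
\frac{\tau(w)}{\tau(s_i'w)}\;t_i^{\si/2}\,t^{-\de_i\be}\,
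\frac{1-t_i^{-\si}\xi}{1-\xi}\,\Ga_{\de_i\be}
\;=\;\frac{1-t_i^{-\si}\xi}{1-\xi}\,\Ga_{\de_i\be},
\end{equation}
where we used Lemma \ref{LEN}(a). Its coefficient belongs to $\mathcal O$.

The entry in column $w$ is
\begin{equation}\label{diag}
\si\,\frac{1-t_i}{1-\xi}\cdot t_i^{-1/2}\,\frac{\tau(y)}{\tau(ys_\ga)}\cdot
\begin{cases}
1&\text{if } y\ga<0,\\
\xi&\text{if } y\ga>0.
\end{cases}
\end{equation}
If $y\ga<0$, it belongs to $\mathcal O$ by the left-hand divisibility in
Lemma \ref{LEN}(b), applied to $ys_\ga$. If $y\ga>0$, it belongs to
$\mathcal O$ by the right-hand divisibility, applied to $y$.
\end{proof}

\subsection{\bf The operators $\widehat Y_b$}
Write $Y_b$ as in \eqref{Y}. By \eqref{walk},
$$
\ka(T_{i_p}^{\ep_p})=D_{v_p}\,M_{i_p}(v_{p-1})\,D_{v_{p-1}}^{-1}.
$$
The diagonal matrices cancel in the product. Since $v_0=\id$ and $v_l=u_r$,
\begin{equation}\label{prod}
\ka(Y_b)=S_r\,M_{i_l}(v_{l-1})\cdots M_{i_1}(v_0),\qquad
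S_r=\ka(\pi_r)D_{u_r}.
\end{equation}
By Lemma \ref{LEN}(a), the matrix $S_r$ does not depend on $t$:
$$
(S_rf)_w=t^{w^{-1}\om_r}\,\frac{\tau(w)}{\tau(u_rw)}\,
\Ga_{-w^{-1}\om_r}f_{u_rw}=\Ga_{-w^{-1}\om_r}f_{u_rw}.
$$
Hence $\ka(\vph(X_{-b}))=\ka(Y_b)$ is regular for every $b\in B$.

\subsection{\bf The remaining generators}\label{sec:other}
The same cancellation, for a reduced decomposition of $v\in W$, shows that
$D_v^{-1}\ka(T_v)$ is regular. By \eqref{phi}, it remains to treat
$$
t_i^{1/2}T_i\ \ (i>0),\qquad t_0^{1/2}X_\vth T_{s_\vth},\qquad
X_{\om_r}T_{u_r^{-1}}.
$$
So it suffices to check the regularity of the diagonal matrices
$$
t_i^{1/2}D_{s_i},\qquad t_0^{1/2}\ka(X_\vth)D_{s_\vth},\qquad
\ka(X_{\om_r})D_{u_r^{-1}}.
$$
By Lemma \ref{LEN}(a), their entries at $w$ are, respectively,
$$
t_i^{(1+\sgn(w^{-1}\al_i))/2},\qquad
t_0^{(1-\sgn(w^{-1}\vth))/2}X_{w^{-1}\vth},\qquad
X_{w^{-1}\om_r}.
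$$
Thus $\ka\circ\vph$ sends all generators of $\dHH$ to regular matrices. This
proves (i) and completes the proof of Theorem \ref{MAIN}.\qed

\subsection{\bf Explicit formulas and an example}
Setting $t=0$ in \eqref{prod} gives, for any root system and any $b\in B$,
$$
\widehat Y_b=S_r\,\ov M_{i_l}(v_{l-1})\cdots\ov M_{i_1}(v_0).
$$
The factors can be read from \eqref{off} and \eqref{diag}, since a monomial
without negative exponents survives at $t=0$ exactly when its total degree
is zero. In the notation of Proposition \ref{KEY}, with $l(\cdot)$ the
length and $\operatorname{ht}$ the height,
\begin{align*}
\ov M_i(v)_{w,\,s_i'w}&=
\begin{cases}
(1-q^{-\de_i}X_\be^{-1})\,\Ga_{\de_i\be}&\text{if $\be$ is a simple root},\\
\Ga_{\de_i\be}&\text{otherwise},
\end{cases}\\
\ov M_i(v)_{w,\,w}&=
\begin{cases}
\si&\text{if } l(y)=l(ys_\ga)+1,\\
\si\,q^{-\si\de_i}X_\ga^{-1}
&\text{if } l(y)=l(ys_\ga)+1-2\operatorname{ht}(\ga),\\
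0&\text{otherwise}.
\end{cases}
\end{align*}
The two length conditions say that $ys_\ga\to y$ is an edge of the quantum
Bruhat graph of $R^\vee$; compare \cite{KNOS,LNOS}.
\smallskip

{\em The case of $A_1$.}
Let $\al=2\om$, and order $W$ as $(\id,s)$. Then $Y_\om=\pi_1T_1$ and
$$
\widehat Y_\om=
\begin{pmatrix}0&\Ga_{-\om}\\ \Ga_\om&0\end{pmatrix}
\begin{pmatrix}X_\al^{-1}&1-X_\al^{-1}\\ 1&-1\end{pmatrix}
=\begin{pmatrix}\Ga_{-\om}&-\Ga_{-\om}\\
\Ga_\om X_\al^{-1}&\Ga_\om(1-X_\al^{-1})\end{pmatrix}.
$$
This is the rank-one operator given in \cite{CO}.

\begin{thebibliography}{KNOS}

\bibitem[BFP]{BFP}
F.~Brenti, S.~Fomin, and A.~Postnikov,
{\em Mixed Bruhat operators and Yang--Baxter equations for Weyl groups},
IMRN (1999), no.~8, 419--441.

\bibitem[C1]{C1}
I.~Cherednik,
{\em Nonsymmetric Macdonald polynomials},
IMRN (1995), no.~10, 483--515.

\bibitem[C2]{C2}
I.~Cherednik,
{\em Difference Macdonald--Mehta conjecture},
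IMRN (1997), no.~10, 449--467.

\bibitem[C3]{C3}
I.~Cherednik,
{\em Double affine Hecke algebras},
London Math. Soc. Lecture Note Series 319, Cambridge University Press, 2005.

\bibitem[C4]{C4}
I.~Cherednik,
{\em Whittaker limits of difference spherical functions},
IMRN (2009), no.~20, 3793--3842.

\bibitem[CM]{CM}
I.~Cherednik and X.~Ma,
{\em Spherical and Whittaker functions via DAHA I, II},
Selecta Math. 19 (2013); arXiv:0904.4324.

\bibitem[CO]{CO}
I.~Cherednik and D.~Orr,
{\em Nonsymmetric difference Whittaker functions},
Math. Z. 279 (2015), 879--938; arXiv:1302.4094.

\bibitem[KNOS]{KNOS}
T.~Kouno, S.~Naito, D.~Orr, and D.~Sagaki,
{\em Inverse $K$-Chevalley formulas for semi-infinite flag manifolds, I:
minuscule weights in ADE type},
arXiv:2008.10483.

\bibitem[Le]{Le}
C.~Lenart,
{\em From Macdonald polynomials to a charge statistic beyond type $A$},
J. Combin. Theory Ser. A 119 (2012), 683--712.

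\bibitem[LNOS]{LNOS}
C.~Lenart, S.~Naito, D.~Orr, and D.~Sagaki,
{\em Inverse $K$-Chevalley formulas for semi-infinite flag manifolds, II:
arbitrary weights in ADE type},
arXiv:2111.00628.

\bibitem[Lu]{Lu}
G.~Lusztig,
{\em Hecke algebras and Jantzen's generic decomposition patterns},
Adv. Math. 37 (1980), 121--164.

\bibitem[M]{M}
I.~G.~Macdonald,
{\em Affine Hecke algebras and orthogonal polynomials},
Cambridge Tracts in Mathematics 157, Cambridge University Press, 2003.

\bibitem[Or]{Or}
D.~Orr,
{\em Equivariant $K$-theory of the semi-infinite flag manifold as a
nil-DAHA module},
arXiv:2001.03490.

\bibitem[OS]{OS}
D.~Orr and M.~Shimozono,
{\em Specializations of nonsymmetric Macdonald--Koornwinder polynomials},
J. Algebraic Combin. 47 (2018), 91--127; arXiv:1310.0279.

\bibitem[RY]{RY}
A.~Ram and M.~Yip,
{\em A combinatorial formula for Macdonald polynomials},
Adv. Math. 226 (2011), 309--331.

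\end{thebibliography}

\end{document}
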